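\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propose}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}\newcommand{\PP}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}\newcommand{\sG}{{\mathcal G}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\fa}{{\mathfrak a}}\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fq}{{\mathfrak q}}\newcommand{\n}{{\mathbf n}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title{Hilbert-Kunz multiplicities of hypersurfaces and lengths in characteristic zero}
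\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that limit Hilbert-Kunz multiplicities cannot in general be computed by modules in characteristic zero. In every dimension $\geq 3$ we construct an isolated hypersurface singularity over $\Z$, and a linear inequality between finitely many colengths, with the following property. The inequality holds for every finitely generated module in characteristic zero, and the Hilbert-Kunz multiplicities violate it by a fixed amount for all large $p$. We also show that a Hilbert-Kunz density function need not be piecewise polynomial outside a set of measure zero, which answers a question of Trivedi and Watanabe.

The main inputs are a form of the Bogomolov inequality for modules of finite length, and a perturbation estimate which is uniform in the characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a $d$-dimensional Noetherian local or graded ring of characteristic $p>0$, and let $I$ be an ideal of finite colength. Monsky proved in [M] the existence of the Hilbert-Kunz (HK) multiplicity
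$$e_{HK}(R,I)=\lim_{s\to\infty}\frac{\ell(R/I^{[q]})}{q^d},\qquad q=p^s.$$
Suppose instead that $(R,I)$ is defined over $\Q$, with reductions $R_p$. A central problem in the subject is to show that $e_{HK}(R_p,I)$ converges as $p\to\infty$, and to describe the limit in characteristic zero. For two dimensional standard graded domains this is done by Harder-Narasimhan filtrations (Trivedi [T2], Brenner [B1]). For the maximal ideal of a diagonal hypersurface the limit was found by Gessel-Monsky [GM].

The best understood singularities of higher dimension are the quadrics, whose HK density functions were described by Trivedi in [T3]. Let $R$ be the quadric of dimension $d$, and let $\Sigma$ be the sum of its one or two spinor modules. By [K] and [BEH], $F^s_*R_p$ is a sum of copies of $R_p$ and $\Sigma_p$. Together with [GM] this gives, for every ideal $I$ primary to the vertex,
$$\lim_{p\to\infty}e_{HK}(R_p,I)=(1-m_d)\,\ell(R/I)+m_d\,\frac{\ell(\Sigma/I\Sigma)}{\rank\Sigma},$$
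where $m_d$ is the coefficient of $x^d$ in $\sec x+\tan x$. So here $F^s_*R_p$ can be replaced by modules of characteristic zero.

The same idea lies behind the characteristic zero analogues of the $F$-signature. They replace $F^s_*R$ by symmetric powers ([BC]) or by modules of principal parts ([BJN]). This leads to the following question.

\vspace{5pt}
\noindent{\bf Question}~(1).\quad{\em Given $R$ in characteristic zero, do there exist finitely generated modules $M_j$ and numbers $c_j>0$ such that
$$\lim_{j\to\infty}c_j\,\ell(M_j/IM_j)=\lim_{p\to\infty}e_{HK}(R_p,I)$$
for all ideals $I$ of finite colength, at least when $p$ runs through some infinite set of primes?}
\vspace{5pt}

Our main result is that the answer is no, even for isolated hypersurface singularities.

\vspace{5pt}
\noindent{\bf Theorem}~(A).\quad{\em Let $d\geq 3$ and $\n=(y_0,\ldots,y_d)\subset\Q[y_0,\ldots,y_d]$. There exist a polynomial $g\in\Z[y_0,\ldots,y_d]$ with an isolated singularity at the origin, $\n$-primary ideals $I_1,\ldots,I_t$ containing $g$, and integers $a_1,\ldots,a_t$ such that the following hold.
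\begin{enumerate}
\item For every field $K$ of characteristic zero and every finitely generated $K[y_0,\ldots,y_d]$-module $M$,
$$\sum_i a_i\,\ell(M/I_iM)\geq 0.$$
\item For all $p\gg0$, the ring $R_p={\mathbb F}_p[[y_0,\ldots,y_d]]/(g)$ satisfies
$$\sum_i a_i\,e_{HK}(R_p,I_i)\leq-1.$$
\end{enumerate}}
\vspace{5pt}

Nothing is assumed about the dimension, depth or rank of $M$. Hence, for this ring, the theorem rules out at once maximal Cohen-Macaulay modules, finite covers, symmetric powers and principal parts (Corollary~\ref{nomodel}).

A second feature of the quadrics, proved in [T3], is that the HK density function of the maximal ideal is piecewise polynomial almost everywhere. Following a question of Watanabe, Trivedi asked if this is a general fact.

\vspace{5pt}
\noindent{\bf Question}~(2)~~(Question~2 in [T3]).\quad{\em For a standard graded pair $(R,I)$, can the support of $f_{R,I}$ be covered, up to measure zero, by countably many intervals on each of which $f_{R,I}$ is a polynomial?}

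\vspace{5pt}
\noindent{\bf Theorem}~(B)~~(Theorem~\ref{density}).\quad{\em In every characteristic $p>0$ and every dimension $d\geq4$, Question~(2) has a negative answer for an ideal in a normal standard graded domain with an isolated singularity.}
\vspace{5pt}

We now sketch the proof of Theorem~(A). Let $Y$ be a surface whose signature is large compared with its degree over $\PP^2$. In Section~3 we show that a sheaf on $Y$, whose direct image has $r$ generators of low degree and $s$ relations of bounded degree, satisfies $r=O(s)$. In Section~4 we construct such a sheaf from finitely many graded pieces of an arbitrary module. This gives an inequality which also holds for modules of finite length. In Section~5 we show that HK multiplicities violate it.

The inequality depends only on an Artinian quotient of the ring, so we are free to change the ring. In Section~6 we project it to a hypersurface and then perturb the equation.

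The closest earlier work is due to Anghel [An], who used the Bogomolov inequality on Hirzebruch's surfaces to show that Ulrich bundles need not exist. We take from there both the choice of surfaces and the estimate (\ref{bog}). Local rings of characteristic zero without small Cohen-Macaulay modules were then found in [O], and rings without lim Cohen-Macaulay sequences by Anghel-Chindea [AC]. In characteristic $p$, on the other hand, Frobenius produces lim Ulrich sequences (Ma [Ma]). These obstructions concern modules of full dimension, and they do not apply to hypersurfaces, which have Ulrich modules by [HUB]. The new steps here are the passage to finite length and, through it, to isolated hypersurface singularities. For a fixed $p$, continuity of the HK multiplicity under perturbation is due to Polstra-Smirnov [PS]; Lemma~\ref{jordan} gives the uniformity in $p$ that we need.

We do not prove that $\lim_p e_{HK}(R_p,I)$ exists in general, and that problem remains open. Theorem~(A) applies to every limit point. It does not address formulas which modify the ideal instead of the module, for instance by taking ordinary powers of its generators.

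\begin{notations}
For algebras and ideals of finite type over $\Q$ we fix models over a localization of $\Z$ at one integer. A subscript $p$ denotes reduction modulo $p\gg0$, and a subscript $\C$ denotes extension of scalars. We keep the same letter for an ideal after either operation. The letter $q$ denotes a power of $p$.
\end{notations}

\section{Preliminaries}

For a finitely generated $R$-module $M$, the limit of $\ell(M/I^{[q]}M)/q^{\dim R}$ exists. It is additive on exact sequences and vanishes if $\dim M<\dim R$ ([M]). We use two consequences.

\begin{enumerate}
\item[(H1)] Let $T$ be a finite graded algebra of rank $e$ over a polynomial ring $B$, with $T_0=B_0$. Then $e_{HK}(T,\fq T)=e\,\ell(B/\fq)$ for every homogeneous ideal $\fq\subset B$ of finite colength.
\item[(H2)] Let $T'\subset T$ be a finite graded extension with $T'_0=T_0$ and $\dim T/T'<\dim T'$. Then $e_{HK}(T',I)=e_{HK}(T,IT)$.
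\end{enumerate}

For a standard graded pair $(R,I)$ of dimension $d\geq2$, the HK density function of [T1] is the continuous function
$$f_{R,I}(x)=\lim_{q\to\infty}\frac{\ell(R/I^{[q]})_{\lfloor xq\rfloor}}{q^{d-1}}.$$

The Bogomolov inequality ([HL], Theorem~3.4.1) says that a slope semistable torsion free sheaf $\sG$ of rank $k$ on a smooth complex projective surface satisfies
$$\Delta(\sG):=2k\,c_2(\sG)-(k-1)c_1(\sG)^2\geq0.$$

\begin{lemma}\label{surface}
There is a smooth, geometrically connected projective surface $Y$ over $\Q$, with an ample base point free divisor $H$, such that
$$K_Y\equiv 99H\quad\text{and}\quad \frac{K_Y^2}{8}-\chi(\sO_Y)>83.3\,H^2.$$
\end{lemma}

\begin{proof}
Let $Z$ be the blow up of $\PP^2_\Q$ at four rational points in general position, and let $l_1,\ldots,l_6$ be equations of the lines joining them. The ten $(-1)$-curves of $Z$ form a normal crossing divisor $D\sim-2K_Z$ with $15$ nodes. Let $\kappa:Y\to Z$ be the normalization of $Z$ in the field generated by the $\mu$-th roots of $l_1/l_6,\ldots,l_5/l_6$. By Hirzebruch [Hi], $Y$ is smooth and geometrically connected, and $\kappa$ has degree $\mu^5$. It is branched with index $\mu$ along each component of $D$, and there are $\mu^3$ points over each node. Hence
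$$K_Y\equiv\tfrac{\mu-2}{\mu}\,\kappa^*(-K_Z)\quad\text{and}\quad c_2(Y)=2\mu^5-10\mu^4+15\mu^3.$$

The surface $Z$ has five conic pencils, whose classes add up to $-2K_Z$. Each pencil has three singular fibres, which are reduced and contained in $D$. The difference of two of these is the divisor of a monomial in the $l_i/l_6$, and this monomial is a $\mu$-th power on $Y$. So the two fibres pull back to $\mu\Phi$ and $\mu\Phi'$, where $\Phi$ and $\Phi'$ are disjoint and linearly equivalent.

Let $H$ be the sum of the five divisors $\Phi$. It is base point free, and it is ample as $\mu H\sim\kappa^*(-2K_Z)$. We get $H^2=20\mu^3$ and $K_Y\equiv\frac{\mu-2}{2}H$. By Noether's formula
$$\frac{K_Y^2}{8}-\chi(\sO_Y)=\frac{K_Y^2-2c_2(Y)}{24}=\frac{\mu^2-10}{480}\,H^2.$$
Now take $\mu=200$.
\end{proof}

\begin{notations}\label{ring}
In Sections~3--6 we fix this pair $(Y,H)$, and put
$$e=H^2\quad\text{and}\quad \Gamma=\bigoplus_{k\geq0}H^0(Y,kH).$$
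We choose $x_1,x_2,x_3\in\Gamma_1$ without common zeros. They define a finite map $\pi:Y\to\PP^2$ of degree $e$. The ring $\Gamma$ is a finite torsion free module of rank $e$ over $A=\Q[x_1,x_2,x_3]$.
\end{notations}

\section{A lower bound for the number of relations}

In this section and the next we work over $\C$, and omit the subscript.

\begin{lemma}\label{relations}
Let $N\geq2$. Let $\sF$ be a direct sum of $r$ line bundles on $\PP^2$, each equal to $\sO$, $\sO(-1)$ or $\sO(-2)$. Let $\sK_0\subset\sF$ be the image of a direct sum of $s$ line bundles of degrees $\geq-N$. If $\sF/\sK_0\simeq\pi_*\sE$ for a coherent sheaf $\sE$ on $Y$, then
$$27\,r\leq(N^2+28N+82)\,s.$$
\end{lemma}

\begin{proof}
For a torsion free sheaf $\sG$ of rank $k$ on $Y$, let $w(\sG)$ be the slope of $(\pi_*\sG)(2)$, and let $\alpha=c_1(\sG)/k-K_Y/2$. By Riemann-Roch
$$\chi(\sG(tH))=k\Bigl[\chi(\sO_Y)-\frac{K_Y^2}{8}+\frac{(\alpha+tH)^2}{2}\Bigr]-\frac{\Delta(\sG)}{2k}.$$
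Comparing the coefficient of $t$ with Riemann-Roch on $\PP^2$, we get $\alpha\cdot H=e\,(w(\sG)-\frac12)$. So $w$ is an increasing affine function of the $H$-slope, and $w(\omega_Y(H))=51$. If $\sG$ is semistable, the Bogomolov inequality, the Hodge index theorem and Lemma~\ref{surface} give
\begin{equation}\label{bog}
\chi(\sG(-H))\leq ek\Bigl[\tfrac12\bigl(w(\sG)-\tfrac32\bigr)^2-83.3\Bigr].
\end{equation}

Let $\sG_i$ be the Harder-Narasimhan factors of $\sE/\text{torsion}$. Put $w_i=w(\sG_i)$ and $r_i=\rank\pi_*\sG_i$. The direct image of the factor of least slope is a quotient of $\sF$, and $\sF(2)$ is globally generated. Hence $w_i\geq0$ for all $i$. Also $\deg\sF(2)\leq2r$, and $\sK_0(N)$ is globally generated of rank $\leq s$. Therefore
\begin{equation}\label{sums}
\sum_i r_i\geq r-s\quad\text{and}\quad\sum_i r_iw_i\leq2r+Ns.
\end{equation}

Let $\sE'$ be the quotient of $\sE$ made of the factors with $w_i\leq51$. By (\ref{sums}), the rank of $\pi_*\sE'$ is at least $r-s-(2r+Ns)/51$. For $0\leq w\leq51$ we have $(w-\frac32)^2\leq51w+\frac94$. Summing (\ref{bog}) over the factors of $\sE'$, we get
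\begin{equation}\label{upper}
\chi(\sE'(-H))\leq\frac{51}{2}(2r+Ns)-82\Bigl(r-s-\frac{2r+Ns}{51}\Bigr)\leq-27r+(28N+82)s.
\end{equation}

Next we bound the same number from below. Let $\sE''=\ker(\sE\to\sE')$. Modulo torsion, all its Harder-Narasimhan factors have $w>51$. Hence $\operatorname{Hom}(\sE'',\omega_Y(H))=0$, that is, $H^2(Y,\sE''(-H))=0$. The sheaf $\sK=\ker(\sF\to\pi_*\sE')$ fits in an exact sequence
$$0\longrightarrow\sK_0\longrightarrow\sK\longrightarrow\pi_*\sE''\longrightarrow0.$$
Since $H^2$ is right exact on a surface,
$$h^2(\sK(-1))\leq h^2(\sK_0(-1))\leq s\,h^2(\sO(-N-1))\leq N^2s.$$
Moreover $h^0(\sK(-1))\leq h^0(\sF(-1))=0$ and $\chi(\sF(-1))\geq0$. It follows that
$$\chi(\sE'(-H))=\chi(\sF(-1))-\chi(\sK(-1))\geq-N^2s.$$
Together with (\ref{upper}) this proves the lemma.
\end{proof}

\section{An inequality for Hilbert functions in characteristic zero}

A graded module of finite length defines the zero sheaf. To apply Lemma~\ref{relations} to it, we build a second module from its components of low degree.

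\begin{notations}\label{defect}
Choose homogeneous generators of the $A$-algebra $\Gamma$, and a homogeneous monic equation over $A$ for each. Imposing only these equations, we get a graded algebra $\widetilde\Gamma$ which is finite and free over $A$, with $\Gamma=\widetilde\Gamma/\fk$. Let $\{\theta_\alpha\}$ be a homogeneous $A$-basis of $\widetilde\Gamma$ containing $1$. Let $\rho\geq1$ bound the degrees of the $\theta_\alpha$ and of a set of $A$-module generators of $\fk$. Put $N=2\rho+2$.

Let $G=\bigoplus_{j\geq0}G_j$ be a graded $\Gamma$-module with finite dimensional components. We define $g_j=\dim(G/(x_1,x_2,x_3)G)_j$ and
$$\delta(G)=\sum_{j=3}^Ng_j+\Bigl[\sum_{j=0}^N\binom{N-j+2}{2}g_j-\dim G_N\Bigr].$$
\end{notations}

Thus $\delta(G)$ measures how far $G$ is, up to degree $N$, from a free $A$-module generated in degrees $\leq2$.

\begin{propose}\label{hilbert}
There is an integer $C>0$ such that every such $G$ satisfies
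$$g_0+g_1+g_2\leq C\,\delta(G).$$
\end{propose}

\begin{proof}
Let $F=F'\oplus F''$, where
$$F'=\bigoplus_{j=0}^2A(-j)^{g_j}\quad\text{and}\quad F''=\bigoplus_{j=3}^NA(-j)^{g_j}.$$
Choose a graded $A$-linear map $\phi:F\to G$ which is onto in degrees $\leq N$. Then $\delta(G)=\rank F''+\dim(\ker\phi)_N$. Put $U=\phi(F''_{\leq N})$. Multiplication by $x_1$ is injective on $\ker\phi$, so
\begin{equation}\label{small}
\dim U\leq\binom{N+3}{3}\delta(G)\quad\text{and}\quad\dim(\ker\phi)_{\leq N}\leq(N+1)\,\delta(G).
\end{equation}

Let $P=\widetilde\Gamma\otimes_AF'$, and let $\psi:P\to G$ be the $\widetilde\Gamma$-linear extension of $\phi|_{F'}$. The module $P$ has an $A$-basis in degrees $\leq\rho+2$ which extends a basis of $1\otimes F'$. So there is a graded $A$-linear map $\sigma:P\to F$ with $\phi\sigma=\psi$ and $\sigma(1\otimes v)=v$ for $v\in F'$. Let $\tau:P\to F'$ be $\sigma$ followed by the projection. Then $\tau$ is a retraction, and
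\begin{equation}\label{error}
\psi(z)-\phi\tau(z)\in U\quad\text{for all }z\in P_{\leq N}.
\end{equation}

Consider the graded vector space
$$W=(\ker\tau)_{\leq\rho+2}+(\fk P)_{\leq\rho+2}.$$
Both $\ker\tau$ and $\fk P$ are generated over $A$ in degrees $\leq\rho+2$, so both lie in $\widetilde\Gamma W$. Therefore $E=P/\widetilde\Gamma W$ is a graded $\Gamma$-module, and $\tau$ induces an isomorphism of $A$-modules
$$E\simeq F'/\tau(\widetilde\Gamma W).$$
The submodule $\tau(\widetilde\Gamma W)$ is generated over $A$ by the spaces $\tau(\theta_\alpha W)$, which lie in degrees $\leq N$.

We estimate their dimensions. By (\ref{error}) and $\psi(\fk P)=0$, we have $\psi(W)\subset U$. Applying (\ref{error}) once more,
$$\phi\tau(\theta_\alpha W)\subset\theta_\alpha\psi(W)+U\subset\theta_\alpha U+U.$$
Hence
$$\dim\tau(\theta_\alpha W)\leq2\dim U+\dim(\ker\phi)_{\leq N}.$$
By (\ref{small}), $E$ is the quotient of $F'$ by at most $C_1\delta(G)$ homogeneous relations of degree $\leq N$, where $C_1$ depends only on $\widetilde\Gamma$ and $N$. Now apply Lemma~\ref{relations} to the sheaf of $E$ on $Y=\operatorname{Proj}\Gamma$, with $r=g_0+g_1+g_2$.
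\end{proof}

\section{The HK multiplicities of the ideals $\fa_j$ and $\fb_j$}

\begin{notations}\label{T}
For $n\geq1$ let $B=\Q[u_1,u_2,u_3]$, viewed as an $A$-algebra by $x_i=u_i^n$. Let $T=\Gamma\otimes_AB$, graded so that $u_i$ has degree $1$ and $\Gamma_k$ has degree $kn$. It is a finite torsion free $B$-module of rank $e$. For $j\geq0$ put $\fa_j=T_{\geq jn}$, and put
$$\fb_0=\fa_1,\qquad\fb_j=\fa_{j+1}+(x_1,x_2,x_3)\,\fa_{j-1}\quad\text{for }j\geq1.$$
For a real valued function $\lambda$ on these ideals, with $\lambda(\fa_0)=0$, let $g_j(\lambda)=\lambda(\fb_j)-\lambda(\fa_j)$ and
$$\Psi(\lambda)=C\Bigl[\sum_{j=3}^Ng_j(\lambda)+\sum_{j=0}^N\binom{N-j+2}{2}g_j(\lambda)-\lambda(\fa_{N+1})+\lambda(\fa_N)\Bigr]-\sum_{j=0}^2g_j(\lambda).$$
Here $C$ and $N$ are as in Section~4. In particular they do not depend on $n$.
\end{notations}

\begin{propose}\label{violation}
Let $n$ be sufficiently large.
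\begin{enumerate}
\item If $\lambda(I)=\ell(M/IM)$ for a finitely generated $T_\C$-module $M$, then $\Psi(\lambda)\geq0$.
\item If $\lambda(I)=e_{HK}(T_p,I)$ and $p\gg0$, then $\Psi(\lambda)\leq-2$.
\end{enumerate}
\end{propose}

\begin{proof}
(1) Since $\Gamma_k\fa_j\subset\fa_{j+k}$, the sum $G=\bigoplus_j\fa_jM/\fa_{j+1}M$ is a graded $\Gamma_\C$-module. It has $g_j=g_j(\lambda)$ and $\dim G_N=\lambda(\fa_{N+1})-\lambda(\fa_N)$. So (1) is Proposition~\ref{hilbert}.

(2) Let $J=(u_1,u_2,u_3)\subset B_p$, with $J^k=B_p$ for $k\leq0$. Suppose $q$ exceeds the degrees of the generators of $T_p$ over $B_p$. A monomial $u^v$ of degree $\geq(k-1)q$ satisfies $\sum_i\lfloor v_i/q\rfloor\geq k-3$. Hence
\begin{equation}\label{skoda}
(T_p)_{\geq kq}\subset J^{(k-1)q}T_p\subset(J^{k-3})^{[q]}T_p.
\end{equation}

Let $I$ be $\fa_j$ or $\fb_j$, with $j\geq1$. Accordingly, let
$$\fq=J^{jn}\qquad\text{or}\qquad\fq=J^{(j+1)n}+(u_1^n,u_2^n,u_3^n)J^{(j-1)n}.$$
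Let $\fq'$ be obtained from $\fq$ by lowering each exponent of $J$ by $3$. Then $\fq T_p\subset I$, and $I^{[q]}\subset\fq'^{[q]}T_p$ by (\ref{skoda}). By (H1)
$$e\,\ell(B_p/\fq')\leq e_{HK}(T_p,I)\leq e\,\ell(B_p/\fq).$$
Both bounds are counts of monomials, and they do not depend on $p$. For $j\leq N+1$ they give
$$\lambda(\fa_j)=en^3\,\frac{j^3}{6}+O(n^2)\quad\text{and}\quad g_j(\lambda)=en^3\gamma_j+O(n^2),$$
where $\gamma_j$ is the volume of $\{v\in[0,1]^3\mid j\leq v_1+v_2+v_3\leq j+1\}$. The implied constants depend only on $e$ and $N$.

We have $(\gamma_0,\gamma_1,\gamma_2)=(\frac16,\frac23,\frac16)$, and $\gamma_j=0$ for $j\geq3$. Further
$$\frac16\binom{N+2}{2}+\frac23\binom{N+1}{2}+\frac16\binom N2=\frac{(N+1)^3-N^3}{6}.$$
So the bracket in $\Psi(\lambda)$ is $O(n^2)$, and $\Psi(\lambda)=-en^3+O(n^2)$ uniformly in $p$.
\end{proof}

\section{Passing to an isolated hypersurface singularity}

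We fix $n$ as in Proposition~\ref{violation}, and write $\Psi(\lambda)=\sum_ia_i\lambda(I_i)$. Here the $a_i$ are integers and the $I_i\subset T$ are homogeneous ideals of finite colength.

\subsection{Projection to a hypersurface}

Choose a homogeneous $y_0\in\Gamma$ which generates the fraction field of $\Gamma$ over that of $A$. Choose a nonzero form $c\in A$ of positive degree with $c\,\Gamma\subset A[y_0]$. Then
$$T'=A[y_0]\otimes_AB=\Q[y_0,u_1,u_2,u_3]/(f)$$
is a graded subring of $T$ with $cT\subset T'$. The polynomial $f$ is monic of degree $e$ in $y_0$, with nonzero discriminant.

\begin{lemma}\label{project}
There are homogeneous ideals $I'_i\subset T'$ of finite colength, and integers $a'_i$, such that
$$\sum_ia'_i\,\ell(M/I'_iM)\geq0\quad\text{and}\quad\sum_ia'_i\,e_{HK}(T'_p,I'_i)\leq-2$$
for all finitely generated $T'_\C$-modules $M$ and all $p\gg0$.
\end{lemma}

\begin{proof}
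Choose $L$ such that every $I_i$ contains $(u_1,u_2,u_3)^{L-3}$, and let $\fc=T'_{\geq L+2\deg c}$, with degrees taken in $T$. For an ideal $I\subseteq T$ and $k\in\{1,2\}$, let $I^{\langle k\rangle}=c^kI+\fc$. This is an ideal of $T'$. Put $k_i=1$ if $a_i>0$, and $k_i=2$ otherwise. We show that the linear form
$$\lambda\longmapsto\sum_ia_i\bigl[\lambda(I_i^{\langle k_i\rangle})-\lambda(T^{\langle k_i\rangle})\bigr]$$
has both properties.

\vspace{5pt}
\noindent{\underline{Characteristic zero}}.\quad We may assume $\fc M=0$. Then
$$\ell_k(I):=\ell(M/I^{\langle k\rangle}M)-\ell(M/T^{\langle k\rangle}M)=\ell\bigl((c^kT)M/(c^kI)M\bigr).$$
Let $K_k$ be the kernel of the surjection
$$T\otimes_{T'}M\longrightarrow(c^kT)M,\qquad t\otimes m\longmapsto(c^kt)m.$$
This map sends $I(T\otimes M)$ onto $(c^kI)M$. If $\sum(ct_j)m_j=0$ and $t\in T$, then
$$\sum(c^2tt_j)m_j=(ct)\sum(ct_j)m_j=0.$$
Hence $K_1\subset TK_1\subset K_2$. So the $T_\C$-module $M'=(T\otimes_{T'}M)/TK_1$ satisfies
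$$\ell_2(I)\leq\ell(M'/IM')\leq\ell_1(I).$$
By Proposition~\ref{violation}~(1), we get $\sum a_i\ell_{k_i}(I_i)\geq\sum a_i\ell(M'/I_iM')\geq0$.

\vspace{5pt}
\noindent{\underline{Characteristic $p$}}.\quad By (H2) we may compute in $T_p$, where
$$\frac{c^{kq}T_p+\fc^{[q]}T_p}{c^{kq}I_i^{[q]}+\fc^{[q]}T_p}\simeq\frac{T_p}{I_i^{[q]}+(\fc^{[q]}T_p:c^{kq})}.$$
For $p\gg0$ the element $c$ is a nonzerodivisor on $T_p$. So the colon ideal lies in degrees $\geq Lq$, and by (\ref{skoda}) it is contained in $I_i^{[q]}$ for large $q$. Therefore
$$e_{HK}(T'_p,I_i^{\langle k\rangle})-e_{HK}(T'_p,T^{\langle k\rangle})=e_{HK}(T_p,I_i),$$
and Proposition~\ref{violation}~(2) applies.
\end{proof}

\subsection{Perturbation of the equation}

\begin{lemma}\label{jordan}
Let $S={\mathbb F}_p[[y_0,\ldots,y_d]]$, with maximal ideal $\n$. Let $g,z_1,\ldots,z_{d-1}\in\n$ and $g'=\partial g/\partial y_0$. Suppose that both an ideal $I$ and the ideal $(g,g',z_1,\ldots,z_{d-1})$ contain $\n^b$. Put $\varphi_g(a)=\ell(S/(I^{[q]},g^a))$. Then $\varphi_g(a)\leq a\,\varphi_g(1)$ for all $a\geq1$, and
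$$\varphi_g(a)\geq a\,\varphi_g(1)-b^{2d+2}a^2q^{d-1}\quad\text{for }1\leq a\leq q.$$
\end{lemma}

\begin{proof}
Let $V=S/I^{[q]}$ and $V_0=(0:_Vg)$. Then $\varphi_g(a)=\sum_{i<a}\beta_i$, where
$$\beta_i=\ell(g^iV/g^{i+1}V)=\ell(V_0\cap g^iV).$$
The first inequality follows, as $\beta_i\leq\beta_0$.

The substitution $y_0\mapsto y_0+\epsilon$ defines a ring map $S\to S[\epsilon]/(\epsilon^q)$ which fixes all $q$-th powers. So it induces a ring map $\Theta:V\to V[\epsilon]/(\epsilon^q)$. For $v\in V_0$ write $\Theta(v)=\sum_jv_j\epsilon^j$, where $v_0=v$.

\vspace{5pt}
\noindent{\bf Claim}.\quad If $i+j<q$ then $(g')^{2i+j}v_j\in g^iV$.

\vspace{5pt}
\noindent{\underline{Proof of the claim}}:\quad We use induction on $i$, and for fixed $i$ on $j$. The case $i=0$ is trivial. If $i\geq1$ then $j+1<q$. The coefficient of $\epsilon^{j+1}$ in $\Theta(g)\Theta(v)=0$ gives
$$g'v_j\in-g\,v_{j+1}+\sum_{j'<j}Vv_{j'}.$$
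Multiply this by $(g')^{2i+j-1}$. The first term then lies in $g^iV$ by the case $(i-1,j+1)$, and the others by the cases $(i,j')$. This proves the claim.

\vspace{5pt}
Taking $j=0$, we see that $(g')^{2i}$ kills $V_0/(V_0\cap g^iV)$ for $i<q$. Hence
$$\beta_0-\beta_i\leq2i\,\ell(V_0/g'V_0)=2i\,\ell\bigl(0:_V(g,g')\bigr).$$
By flatness of Frobenius, $V$ is filtered by $\ell(S/I)\leq b^{d+1}$ copies of the Gorenstein ring $S/\n^{[q]}$. Therefore
$$\ell\bigl(0:_V(g,g')\bigr)\leq b^{d+1}\,\ell\bigl(S/(\n^{[q]},g,g')\bigr)\leq b^{d+1}\,\ell\bigl(S/(g,g',z_1^q,\ldots,z_{d-1}^q)\bigr)\leq b^{2d+2}q^{d-1}.$$
Summing over $i<a$ gives the second inequality.
\end{proof}

\noindent{\underline{Proof of Theorem~(A)}}.\quad Rename $u_1,u_2,u_3$ as $y_1,y_2,y_3$, and add variables $y_4,\ldots,y_d$. From now on let $I_i\subset\Q[y_0,\ldots,y_d]$ be generated by $y_4,\ldots,y_d$ and the preimage of the ideal $I'_i$ of Lemma~\ref{project}. Let $a_i=a'_i$. The $I_i$ are $\n$-primary and contain $f$.

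The polynomials $f$ and $f'=\partial f/\partial y_0$ are coprime. So there are linear forms $z_1,\ldots,z_{d-1}$ and an integer $b$ such that
\begin{equation}\label{finite}
\n^b\subset(f,f',z_1,\ldots,z_{d-1})+\n^{b+1}\quad\text{and}\quad\n^b\subset I_i\ \text{ for all }i.
\end{equation}

To prove assertion~(1), we may replace $M$ by $M/(f,y_4,\ldots,y_d,\n^b)M$. This is a finite dimensional module over $T'\otimes K$. It is defined over a finitely generated subfield of $K$, which embeds in $\C$. So (1) follows from Lemma~\ref{project}.

For an integer $k\geq1$, put $D=(b+d+1)k^2$ and
$$g=f+\eta\,(y_0^D+\cdots+y_d^D).$$
Having an isolated critical point at the origin is an open condition on the pencil spanned by $f$ and $\sum y_j^D$, and the latter member satisfies it. So $g$ has an isolated singularity there for a suitable $\eta\in\Q$. Also $g\in I_i$ for all $i$.

Let $p\gg0$ and let $I$ be one of the $I_i$. Write $e_f$ and $e_g$ for the HK multiplicities of $I$ in $S/(f)$ and $S/(g)$, where $S={\mathbb F}_p[[y_0,\ldots,y_d]]$. These are the limits of $\varphi_f(1)/q^d$ and $\varphi_g(1)/q^d$. Since $D\geq b+2$, (\ref{finite}) and Nakayama's lemma show that Lemma~\ref{jordan} applies to both $f$ and $g$.

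Take $a=\lceil q/k\rceil$ and $a'=\lceil q/k^2\rceil$. Then
$$(g-f)^{a'}\in\n^{(b+d+1)q}\subset I^{[q]}.$$
Hence $f^{a+a'}\in(I^{[q]},g^a)$, and
$$a\,\varphi_g(1)-b^{2d+2}a^2q^{d-1}\leq\varphi_g(a)\leq\varphi_f(a+a')\leq(a+a')\,\varphi_f(1).$$
Dividing by $aq^d$ and letting $q\to\infty$, we get
$$e_g\leq\Bigl(1+\frac1k\Bigr)e_f+\frac{b^{2d+2}}{k}.$$
The same holds with $f$ and $g$ exchanged. As $f$ is monic of degree $e$ in $y_0$, and $y_1^b,\ldots,y_d^b\in I$, we have $e_f\leq eb^d$. It follows that
$$|e_g-e_f|\leq\frac{eb^d+b^{2d+2}}{k},$$
and this bound does not depend on $p$.

For $I=I_i$ we have $e_f=e_{HK}(T'_p,I'_i)$. Choose $k\geq(eb^d+b^{2d+2})\sum|a_i|$. Then Lemma~\ref{project} gives assertion~(2). Finally we multiply $g$ by an integer to clear denominators.\hfill$\Box$

\begin{rmk}
If we allow a non isolated singularity, then for $d=3$ we can take $g$ and the ideals to be homogeneous in the standard grading. For this, substitute $y_0^m$ for $y_0$ in $f$, where $m$ is the degree of $y_0$ in $T'$. The resulting ring is free of rank $m$ over $T'$. Its modules are $T'$-modules, and the HK multiplicities in Lemma~\ref{project} get multiplied by $m$.
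\end{rmk}

\section{Applications}

We keep $g$, $R_p$, $I_i$ and $a_i$ as in Theorem~(A), and put $\varepsilon=1/\sum|a_i|$.

\begin{cor}\label{nomodel}
There is an integer $p_0$ with the following property. Let $K$ be a field of characteristic zero, $M$ a finitely generated module over $K[[y_0,\ldots,y_d]]/(g)$, and $c>0$. Then for all $p\geq p_0$
$$\max_i\bigl|\,c\,\ell(M/I_iM)-e_{HK}(R_p,I_i)\bigr|\geq\varepsilon.$$
In particular Question~(1) has a negative answer in every dimension $d\geq3$.
\end{cor}

\begin{proof}
Apply Theorem~(A) to $M/\n^bM$, with $b$ as in (\ref{finite}). It gives
$$\sum_ia_i\bigl[c\,\ell(M/I_iM)-e_{HK}(R_p,I_i)\bigr]\geq1.\qedhere$$
\end{proof}

The theorem also shows that any lift of $F^s_*R_p$ to characteristic zero produces torsion of the largest possible order of growth.

\begin{cor}
Let $p\gg0$, and let $q=p^s$ be large in terms of $p$. Let $V$ be a discrete valuation ring of characteristic zero whose residue field $k$ has characteristic $p$. Let $M$ be a finitely generated $V[[y_0,\ldots,y_d]]$-module such that
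$$(M/\n^bM)\otimes_Vk\simeq(F^s_*R_p/\n^bF^s_*R_p)\otimes_{{\mathbb F}_p}k.$$
Then, for some $i$, the $V$-torsion of $M/I_iM$ needs at least $\varepsilon q^d/2$ generators.
\end{cor}

\begin{proof}
Let $r_i$ be the rank of $M/I_iM$ over $V$, and let $t_i$ be the least number of generators of its torsion. Then $r_i+t_i=\ell(R_p/I_i^{[q]})$. By Theorem~(A) we have $\sum a_ir_i\geq0$, and $\sum a_i(r_i+t_i)\leq-q^d/2$ for large $q$. Hence $\sum|a_i|t_i\geq q^d/2$.
\end{proof}

\section{An HK density function which is not piecewise polynomial}

This section is independent of Sections~3--7. We use a $\PP^1$-bundle over an abelian surface, as in Cutkosky's example of an irrational volume [Cu]; for non polynomial volume functions see [KLM]. Round ample cones were brought into HK theory by Brenner [B2]. Ideals with two generators sharing a divisor are used by Caminata [Ca].

Let $E$ be an elliptic curve over an algebraically closed field of characteristic $p>0$. On $E\times E$ let $E_1,E_2$ be the two fibre classes and $E_3$ the diagonal. The divisors
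$$h_0=E_1+E_2,\qquad h_1=E_1+E_2-E_3,\qquad h_2=E_1-E_2$$
are mutually orthogonal, with squares $2,-2,-2$. On an abelian surface, effective divisors are nef and ample divisors have no higher cohomology. Hence
\begin{equation}\label{abelian}
\dim H^0(\alpha h_0+\beta h_1+\gamma h_2)=
\begin{cases}\alpha^2-\beta^2-\gamma^2&\text{if }\alpha>\sqrt{\beta^2+\gamma^2},\\ 0&\text{if }\alpha<\sqrt{\beta^2+\gamma^2}.\end{cases}
\end{equation}

For $d\geq4$ let
$$X=\PP\bigl(\sO(h_2)\oplus\sO(-h_2)\bigr)\times\PP^{d-4}.$$
Let $\xi$ be the tautological class of the first factor, and $\zeta$ the hyperplane class of the second ($\zeta=0$ if $d=4$). The divisor $\xi+2h_0+\zeta$ is ample, since $2h_0\pm h_2$ are ample. The divisor $D=2\xi+2h_0+h_1+\zeta$ has a nonzero section $t_0$, by (\ref{abelian}).

Let $L=\nu(\xi+2h_0+\zeta)$, where $\nu$ is so large that $L-D$ is very ample and $R=\bigoplus_jH^0(X,jL)$ is standard graded. Then $R$ is a normal domain of dimension $d$ with an isolated singularity. Choose $t_1,t_2\in H^0(X,L-D)$ whose divisors have no common component, and let
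$$I=(t_0t_1,\,t_0t_2)+R_{\geq2}.$$

\begin{thm}\label{density}
For $2-\frac1{2\nu}<x<2$ and $u=1-\nu(2-x)$, we have
$$f_{R,I}(x)=\frac{L^{d-1}}{(d-1)!}\bigl[x^{d-1}-2(x-1)^{d-1}\bigr]+\frac{2\,u^{d-4}}{3\,(d-4)!}\,(4u^2-1)^{3/2}.$$
In particular $f_{R,I}$ is not a polynomial on any subinterval of $(2-\frac1{2\nu},2)$, and Question~(2) has a negative answer.
\end{thm}

\begin{proof}
Let $j=\lfloor xq\rfloor$, so that $q\leq j<2q$. Then $(I^{[q]})_j$ is the image of the map
$$R_{j-q}\oplus R_{j-q}\longrightarrow R_j,\qquad(v_1,v_2)\longmapsto t_0^q(t_1^qv_1+t_2^qv_2).$$
Since $X$ is smooth and $t_1,t_2$ have no common component, the kernel consists of the pairs $(t_2^qv,-t_1^qv)$ with $v\in H^0(qD-(2q-j)L)$. Therefore
$$\ell(R/I^{[q]})_j=\dim R_j-2\dim R_{j-q}+\dim H^0\bigl(qD-(2q-j)L\bigr).$$
The first two terms give the polynomial part of the formula.

Put $m=q-\nu(2q-j)$, so that $m/q\to u\in(\frac12,1)$. Then
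$$qD-(2q-j)L=(q+m)\xi+2mh_0+qh_1+m\zeta.$$
The space of sections of this divisor has dimension
$$\binom{m+d-4}{d-4}\sum_\gamma\dim H^0(2mh_0+qh_1+\gamma h_2),$$
where $|\gamma|\leq q+m$ and $\gamma\equiv q+m\pmod2$. As $4m^2-q^2\leq(q+m)^2$, the bound on $|\gamma|$ excludes no nonzero term. At most two values of $\gamma$ are not covered by (\ref{abelian}), and each contributes $O(q^2)$ to the sum. So the sum, divided by $q^3$, tends to
$$\frac12\int_{\mathbb R}\max\{4u^2-1-v^2,\,0\}\,dv=\frac23(4u^2-1)^{3/2}.$$
This proves the formula.

The last term of the formula is analytic for $u>\frac12$ and is not a polynomial. So it agrees with no polynomial on any subinterval. A cover as in Question~(2) would have a member meeting $(2-\frac1{2\nu},2)$ in an interval of positive length, which is impossible.
\end{proof}

\begin{thebibliography}{HUB}
\bibitem[An]{An} C. Anghel, {\em Smooth counterexamples to the Eisenbud-Schreyer-Weyman Ulrich existence problem}, arXiv:2609.02718.
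\bibitem[AC]{AC} C. Anghel, F. Chindea, {\em Geometric obstructions to lim Cohen-Macaulay sequences}, arXiv:2611.41725.
\bibitem[B1]{B1} H. Brenner, {\em A characteristic zero Hilbert-Kunz criterion for solid closure in dimension two}, Math. Res. Lett. 11 (2004).
\bibitem[B2]{B2} H. Brenner, {\em Irrational Hilbert-Kunz multiplicities}, arXiv:1305.5873.
\bibitem[BC]{BC} H. Brenner, A. Caminata, {\em The symmetric signature}, Comm. Algebra 45 (2017).
\bibitem[BJN]{BJN} H. Brenner, J. Jeffries, L. N\'u\~nez-Betancourt, {\em Quantifying singularities with differential operators}, Adv. Math. 358 (2019).
\bibitem[BEH]{BEH} R.-O. Buchweitz, D. Eisenbud, J. Herzog, {\em Cohen-Macaulay modules on quadrics}, Lecture Notes in Math. 1273, Springer, 1987.
\bibitem[Ca]{Ca} A. Caminata, {\em Irrational Hilbert-Kunz multiplicities from abelian surfaces}, arXiv:2612.22099.
\bibitem[Cu]{Cu} S. D. Cutkosky, {\em Zariski decomposition of divisors on algebraic varieties}, Duke Math. J. 53 (1986).
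\bibitem[GM]{GM} I. Gessel, P. Monsky, {\em The limit as $p\to\infty$ of the Hilbert-Kunz multiplicity of $\sum x_i^{d_i}$}, arXiv:1007.2004.
\bibitem[HUB]{HUB} J. Herzog, B. Ulrich, J. Backelin, {\em Linear maximal Cohen-Macaulay modules over strict complete intersections}, J. Pure Appl. Algebra 71 (1991).
\bibitem[Hi]{Hi} F. Hirzebruch, {\em Arrangements of lines and algebraic surfaces}, Arithmetic and Geometry II, Birkh\"auser, 1983.
\bibitem[HL]{HL} D. Huybrechts, M. Lehn, {\em The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.
\bibitem[K]{K} H. Kn\"orrer, {\em Cohen-Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987).
\bibitem[KLM]{KLM} A. K\"uronya, V. Lozovanu, C. Maclean, {\em Volume functions of linear series}, Math. Ann. 356 (2013).
\bibitem[Ma]{Ma} L. Ma, {\em Lim Ulrich sequences and Lech's conjecture}, Invent. Math. 231 (2023).
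\bibitem[M]{M} P. Monsky, {\em The Hilbert-Kunz function}, Math. Ann. 263 (1983).
\bibitem[O]{O} OpenAI, {\em A complete local domain without a small Cohen-Macaulay module}, preprint, 2026, github.com/openai/math.
\bibitem[PS]{PS} T. Polstra, I. Smirnov, {\em Continuity of Hilbert-Kunz multiplicity and $F$-signature}, Nagoya Math. J. 239 (2020).
\bibitem[T1]{T1} V. Trivedi, {\em Hilbert-Kunz density function and Hilbert-Kunz multiplicity}, Trans. Amer. Math. Soc. 370 (2018).
\bibitem[T2]{T2} V. Trivedi, {\em Hilbert-Kunz multiplicity and reduction mod $p$}, Nagoya Math. J. 185 (2007).
\bibitem[T3]{T3} V. Trivedi, {\em The Hilbert-Kunz density functions of quadric hypersurfaces}, Adv. Math. 430 (2023), arXiv:2109.11784.
\end{thebibliography}
\end{document}
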